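\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathrm M}
\newcommand{\test}{\mathrm t}
\newcommand{\dE}{d^{\mathrm E}}
\newcommand{\dA}{d^{\mathrm A}}
\newcommand{\dP}{d^{\mathrm P}}
\newcommand{\dlow}{\underline d}
\newcommand{\dupp}{\overline d}
\newcommand{\eps}{\varepsilon}
\newcommand{\uh}{\mathord{\upharpoonright}}

\begin{document}

\title[Randomness deficiencies and oscillations]{Randomness Deficiencies and the Oscillations of A Priori Probability}
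\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare five standard randomness deficiencies for infinite sequences. Novikov asked how far the logarithm of the universal integrable test can be from the lower and the upper limit of the a priori deficiency of the prefixes. We show that these differences are unbounded, even after removing any null set, and that the difference between the two limits is unbounded as well. For every computable non-atomic measure and any two of the five deficiencies, a single series criterion determines how large the gap can be. The proofs resemble a method for forcing oscillations that was introduced for the normalized information distance.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsubsection*{Randomness deficiency}
A deficiency function measures how far a sequence is from being random with respect to a computable measure~$\mu$. It is finite exactly on the Martin-L\"of random sequences. Martin-L\"of's own version~$\dP$ is the last level of an optimal test that contains the sequence. The expectation-bounded version~$\dE$ is the logarithm of the universal integrable test. Three more versions come from the a priori probability~$\M$. With $r(x)=\M(x)/\mu(x)$, they are
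\begin{gather*}
\dlow(\alpha)=\liminf_{n\to\infty}\log r(\alpha\uh n),\qquad
\dupp(\alpha)=\limsup_{n\to\infty}\log r(\alpha\uh n),\\
\dA(\alpha)=\sup_n\log r(\alpha\uh n).
\end{gather*}
Up to additive constants, the five functions form a chain
\begin{equation}\label{eq:chain}
\dE\;\le^+\;\dlow\;\le\;\dupp\;\le\;\dA\;\le^+\;\dP ,
\end{equation}
whose ends differ by at most a logarithmic term~\cite{BGHRS,Novikov}. Novikov~\cite{Novikov} proved for non-atomic~$\mu$ that the last two inequalities cannot be reversed. He observed that $2^{\dlow}$ and~$2^{\dupp}$ are integrable, like~$2^{\dE}$, and left open how much $\dlow$ and~$\dupp$ can differ from~$\dE$. In particular, it remained possible that the limit of~$\M/\mu$ is just another expression for the universal test.

We answer this question by showing that neither of the first two inequalities can be reversed, and we determine the size of all gaps. Let~$\mu$ be non-atomic, let $d'$ precede~$d$ in~\eqref{eq:chain}, and let $f\colon\N\to\N$ be computable with increments $0$ or~$1$. Our main result, Theorem~\ref{thm:main}, states that
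\[
d-f(d)\le^+ d' \text{ on the random sequences}
\quad\Longleftrightarrow\quad
\sum_n 2^{-f(n)}<\infty .
\]
For example, each gap exceeds $\log d+\log\log d$ by arbitrarily large amounts, and none exceeds $\log d+2\log\log d$ by more than a constant. The gap between $\dE$ and~$\dlow$ occurs on sets of positive measure. The gap between $\dlow$ and~$\dupp$ is confined to a null set. For the uniform measure it occurs at halting probabilities.

\subsubsection*{Related work}
The function~$\dP$ goes back to Martin-L\"of~\cite{ML}, and G\'acs~\cite{Gacs80} expressed~$\dE$ in terms of prefix-free complexity. For the deficiencies in general, see Bienvenu et al.~\cite{BGHRS}. The closest earlier work is that of Novikov~\cite{Novikov}, whose two theorems are the case $f=\log$ of our criterion for the last two gaps. He also showed that $\dlow$ and~$\dupp$ agree on all $2$-random sequences. We know of no later progress on his question.

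Our method resembles that of Ambos-Spies, Merkle, and Terwijn~\cite{AMT}, who proved that no computable approximation of the normalized information distance has a bounded number of oscillations. They let the approximation pass a threshold on a fixed fraction of the extensions of certain strings. Then they use the next block of bits to make this move futile, and they repeat the step on the surviving fraction until the approximation has no oscillations left. We work with monotone approximations, for which the resource that runs out is mass. The number of rounds is then not bounded in advance, so the mass that provokes a move must be recovered almost completely for the next round.

Three further ideas have precedents. Exhausting an opponent by making it waste what it has allocated is familiar from the separation of monotone and a priori complexity by G\'acs~\cite{Gacs83}. Late changes of a density at a fine scale are a standard way to obtain computable measures with noncomputable densities, cf.\ Hoyrup, Rojas, and Weihrauch~\cite{HRW}. Finally, Hutter and Muchnik~\cite{HM} placed mass to the left of a leftmost random sequence and obtained a version of~$\M$ for which~$r$ diverges along this sequence. See also Miyabe, Nies, and Zhang~\cite{MNZ} on the divergence of lower semicomputable martingales. Divergence alone does not separate $\dlow$ from~$\dupp$, since these functions are defined only up to additive constants.

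\subsubsection*{Notation}
Strings are finite and sequences are infinite, both over~$\{0,1\}$. We write $\alpha\uh n$ for the prefix of~$\alpha$ of length~$n$, and $[x]$ for the cylinder of sequences that extend~$x$. A string counts as a prefix and as an extension of itself. The words \emph{left} and \emph{initial segment} refer to the lexicographic order. We abbreviate $\mu([x])$ by~$\mu(x)$, and the \emph{total measure} of a set of strings is the sum of their measures. Logarithms are binary. The symbol~$\le^+$ means inequality up to an additive constant that does not depend on the sequence or string in question.

\subsubsection*{Tests and a priori probability}
We use the following standard facts, see \cite{BGHRS,DH,Novikov,SUV}. A \emph{semimeasure} is a nonnegative function~$\nu$ on strings that is at most~$1$ at the empty string and satisfies $\nu(x)\ge\nu(x0)+\nu(x1)$. Its sum over a prefix-free set of extensions of~$x$ is at most~$\nu(x)$. The semimeasure~$\M$ is lower semicomputable and \emph{universal}, that is, every lower semicomputable semimeasure is bounded by a constant multiple of~$\M$. In particular, $\M$ is positive.

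The function $\test=2^{\dE}$ is lower semicomputable and satisfies $\int\test\,d\mu\le1$. Every nonnegative lower semicomputable function on sequences with finite integral is bounded by a constant multiple of~$\test$.

A \emph{Martin-L\"of test} is a decreasing sequence of uniformly effectively open sets~$V_k$ with $\mu(V_k)\le2^{-k}$. We fix an optimal test~$(U_k)$ in which $U_0$ contains all sequences, and let $\dP(\alpha)=\sup\{k\colon\alpha\in U_k\}$. Optimality means that for every test~$(V_k)$ we have $\dP\ge k-O(1)$ on~$V_k$.

All functions in~\eqref{eq:chain} are bounded from below and are finite exactly on the Martin-L\"of random sequences, which we just call \emph{random}. No random sequence belongs to an effectively closed null set.

\subsubsection*{Outline}
Section~\ref{sec:gauges} introduces gauges and collects facts about non-atomic measures. Section~\ref{sec:basic} proves the upper bound and extends Novikov's two theorems to all gauges. The gap between $\dE$ and~$\dlow$ is the subject of Section~\ref{sec:first-gap}. In Section~\ref{sec:sweeps} we analyze a procedure called a sweep, which is iterated in Section~\ref{sec:main} to separate $\dlow$ from~$\dupp$ and to complete the proof of the main result.

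\section{Gauges and non-atomic measures}\label{sec:gauges}

\subsubsection*{Gauges}
The size of a gap will be measured by functions of the following kind.

\begin{definition}
A \emph{gauge} is a computable function $f\colon\N\to\N$ such that $f(n)\le f(n+1)\le f(n)+1$ for all~$n$. It is \emph{convergent} if $\sum_n2^{-f(n)}$ is finite, and \emph{divergent} otherwise. For real~$u$ we let $f(u)=f(\max\{0,\lfloor u\rfloor\})$.
\end{definition}

\begin{remark}
For every gauge~$f$ and all reals $u$, $v$, and $a\ge0$,
\begin{equation}\label{eq:gauge}
u\ge v-a\quad\text{implies}\quad u-f(u)\ge v-f(v)-a-1 .
\end{equation}
Indeed, $f(u)\le f(v)$ if $u\le v$, and $f(u)\le f(v)+u-v+1$ otherwise. Moreover, if~$f$ is divergent, then by monotonicity $\sum_n2^{-f(kn)}$ diverges for every integer $k\ge1$.
\end{remark}

\subsubsection*{Non-atomic measures}
For the rest of the paper, $\mu$ is a computable probability measure that gives measure~$0$ to every single sequence. Some such assumption is needed, as a measure concentrated on one computable sequence has only one random sequence.

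\begin{lemma}\label{lem:split}
Let~$B$ be clopen and let $0\le a<b\le\mu(B)$. Then~$B$ has a clopen initial segment whose measure lies strictly between $a$ and~$b$.
\end{lemma}
\begin{proof}
By K\"onig's lemma and the absence of atoms, for large~$n$ all strings of length~$n$ have measure less than~$b-a$. Write~$B$ as a union of cylinders of such a length, and collect them from left to right until their measure exceeds~$a$.
\end{proof}

Since the inequalities are strict, such a segment can be found by search when $a$ and~$b$ are given as computable reals.

\begin{definition}
Let $0<\eps<1$ be rational. An extension~$y$ of a string~$\sigma$ is \emph{$\eps$-early in~$\sigma$} if the sequences in~$[\sigma]$ that extend~$y$ or lie to the left of~$[y]$ form a set of measure less than~$\eps\mu(\sigma)$.
\end{definition}

This relation is computably enumerable, and it implies $\mu(\sigma)>0$.

\begin{lemma}\label{lem:early}
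Every random sequence~$\alpha$ has infinitely many prefixes~$\sigma$ such that $\sigma$ ends in~$1$ and some prefix of~$\alpha$ is $\eps$-early in~$\sigma$.
\end{lemma}
\begin{proof}
Let $E(\sigma)\subseteq[\sigma]$ be the union of all~$[y]$ where~$y$ is $\eps$-early in~$\sigma$. Lemma~\ref{lem:split} gives $\mu(E(\sigma))\ge\eps\mu(\sigma)/2$. Let~$P_n$ be the complement of the union of the sets~$E(\sigma)$ over all~$\sigma$ of length at least~$n$ that end in~$1$. Then~$P_n$ is effectively closed, and $\mu(P_n\cap[\sigma])\le(1-\eps/2)\mu(\sigma)$ for each such~$\sigma$. Almost every sequence contains infinitely many ones. On the other hand, by L\'evy's zero-one law the relative measure of~$P_n$ tends to~$1$ along almost every member of~$P_n$. So~$P_n$ is null, and $\alpha\notin P_n$ for all~$n$.
\end{proof}

\subsubsection*{Orienting the tree}
In Sections~\ref{sec:sweeps} and~\ref{sec:main} it will be convenient that left children are not too small.

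\begin{remark}\label{rem:orientation}
In proving a statement about the values of $\dlow$ and~$\dupp$, we may assume that for every string~$x$
\begin{equation}\label{eq:orientation}
\mu(x0)>\mu(x)/3\qquad\text{or}\qquad \M(x)>2^{|x|}\mu(x).
\end{equation}
To see this, search for a bit~$b$ such that~\eqref{eq:orientation} holds with $xb$ in place of~$x0$. The search succeeds by the first alternative if $\mu(x)>0$, and by the second one otherwise. Declaring $xb$ to be the left child of~$x$ defines a computable automorphism~$\pi$ of the binary tree such that $\mu\circ\pi$ and~$\M\circ\pi$ satisfy~\eqref{eq:orientation}. The former is a computable non-atomic measure and the latter is a universal semimeasure. The values of $\dlow$ and~$\dupp$ for this pair at~$\alpha$ are the original values at~$\pi(\alpha)$. For the uniform measure no change is needed.
\end{remark}

\section{Some basic properties of the deficiencies}\label{sec:basic}

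We start with the upper bound, which is the usual argument stated for an arbitrary gauge.

\begin{proposition}\label{prop:upper}
If~$f$ is a convergent gauge, then $\dP-f(\dP)\le^+\dE$ on the random sequences.
\end{proposition}
\begin{proof}
The function $\sum_k2^{k-f(k)}\mathbf 1_{U_k}$ is lower semicomputable with finite integral, so it is bounded by a multiple of~$\test$. At a random~$\alpha$, consider the term with $k=\dP(\alpha)$.
\end{proof}

The next two propositions are due to Novikov~\cite{Novikov} for $f=\log$. The proofs follow his, except that the second one is shortened by using the distribution function of~$\mu$.

\begin{proposition}\label{prop:third-gap}
If~$f$ is a divergent gauge, then $\dA-f(\dA)-\dupp$ is not bounded from above on the random sequences.
\end{proposition}
\begin{proof}
The functions $\alpha\mapsto r(\alpha\uh n)$ form a nonnegative supermartingale, so they converge almost everywhere. Together with Fatou's lemma this yields
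\begin{equation}\label{eq:integrable}
\dlow=\dupp\ \text{ almost everywhere}\qquad\text{and}\qquad\int2^{\dupp}\,d\mu\le1 .
\end{equation}
It therefore suffices to show that $2^{\dA-f(\dA)}$ has infinite integral.

Compute a sequence~$\beta$ such that $\mu(\beta\uh(k+1))>\mu(\beta\uh k)/3$ for all~$k$. By universality, $\M$ has a positive lower bound on the prefixes of~$\beta$. Let~$y_n$ be the shortest prefix of~$\beta$ of measure at most~$4^{-n}$. Then $\mu(y_n)>4^{-n}/3$, so the disjoint sets $[y_n]\setminus[y_{n+1}]$ have measure at least~$4^{-n}/12$. On the $n$th of them we have $\dA\ge2n-O(1)$. By~\eqref{eq:gauge}, the integral is at least a positive multiple of $\sum_n2^{-f(2n)}=\infty$.
\end{proof}

\begin{proposition}\label{prop:fourth-gap}
If~$f$ is a divergent gauge, then $\dP-f(\dP)-\dA$ is not bounded from above on the random sequences.
\end{proposition}
\begin{proof}
Let $F(\alpha)$ be the measure of the set of sequences to the left of~$\alpha$. The values of~$F$ on~$[x]$ differ by at most~$\mu(x)$. As there are no atoms, $F$ is computable and maps~$\mu$ to Lebesgue measure on~$[0,1]$. So the sets
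\[
D_n=\{\alpha\colon 1/n-2^{-n}<F(\alpha)<1/n\}\qquad(n\ge1)
\]
are uniformly effectively open and have measure~$2^{-n}$. The sets $\bigcup_{n>k}D_n$ form a Martin-L\"of test, hence $\dP\ge n-O(1)$ on~$D_n$.

Suppose the proposition fails. By~\eqref{eq:gauge} there is a constant~$b$ such that every random member of~$D_n$ has a prefix~$x$ with $\M(x)>2^{n-f(n)-b}\mu(x)$. Let~$W_n$ consist of the shortest such prefixes. This set is prefix-free and covers almost all of~$D_n$, so the sum of~$\M$ over~$W_n$ is at least~$2^{-f(n)-b}$.

If $f(n)\le n/2$, then each $x\in W_n$ has measure less than~$2^{b-n/2}$, so~$F$ maps~$[x]$ into the interval of radius $2^{b-n/2}+2^{-n}$ around~$1/n$. For large~$n$ these intervals are pairwise disjoint. Thus strings from different sets~$W_n$, where~$n$ is large and $f(n)\le n/2$, are incomparable, and the sum of~$2^{-f(n)}$ over these~$n$ is at most~$2^b$. The sum over the remaining~$n$ is finite as well, contrary to the choice of~$f$.
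\end{proof}

\section{The limit of $\M/\mu$ is not a test}\label{sec:first-gap}

The following theorem answers Novikov's question. Its proof keeps a unit of mass spread evenly over a set of measure about~$2^{-j}$ until~$\test$ has become large on most of this set. Then fresh bits are used to move the mass onto one half of the set. A semimeasure can do this at no cost, whereas~$\test$ cannot take back what it has spent on the other half.

\begin{theorem}\label{thm:first-gap}
Let~$f$ be a divergent gauge, let~$A$ be a clopen set of positive measure, and let~$C$ be a real number. Then the random sequences $\alpha\in A$ with
\[
\dlow(\alpha)-f(\dlow(\alpha))>\dE(\alpha)+C
\]
form a set of positive measure.
\end{theorem}
\begin{proof}
For each $c\in\N$ we carry out a construction in rounds $j=0,1,\dots$ Round~$j$ starts with a clopen set~$A_j$ such that $\mu(A_j)>2^{-j-1}\mu(A)$, where $A_0=A$. Let $s_{-1}=-1$ and $\theta_j=2^{j-f(j)-2c}$. In round~$j$ we try to verify the computably enumerable condition
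\begin{equation}\label{eq:wait}
\mu\{\alpha\in A_j\colon\test(\alpha)>\theta_j\}>\tfrac34\,\mu(A_j).
\end{equation}
If it is false, the round never ends and we let $s_j=\infty$. Otherwise, let~$s_j$ be the least integer that exceeds both~$s_{j-1}$ and the number of steps of the verification, and such that~$A_j$ is a union of cylinders of length~$s_j$. In each of these cylinders~$[x]$ choose a clopen set that is empty or has measure less than~$\mu(x)/2$, in such a way that the union~$A_{j+1}$ of the chosen sets has measure greater than $2^{-j-2}\mu(A)$. Such a choice exists by Lemma~\ref{lem:split} and can be found by search. Now let
\[
\nu_c(x)=2^j\mu(A_j\cap[x]),\qquad\text{where } s_{j-1}<|x|\le s_j .
\]
The index~$j$ can be computed from~$x$, since no verification has to be run for more than $|x|$~steps. We have $\nu_c(x)=\nu_c(x0)+\nu_c(x1)$ if $|x|<s_j$, and $\nu_c(x)\ge\nu_c(x0)+\nu_c(x1)$ if $|x|=s_j$ by the choice of~$A_{j+1}$. So the~$\nu_c$ are uniformly computable semimeasures. Since~$\M$ dominates $\sum_c2^{-c-1}\nu_c$, there is a constant $a\ge0$ such that $\M\ge2^{-c-a}\nu_c$ for all~$c$.

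Fix~$c$. If round~$j$ ends, then $\mu(A_{j+1})\le\mu(A_j)/2$, and~\eqref{eq:wait} gives
\[
\int_{A_j\setminus A_{j+1}}\test\,d\mu\;\ge\;\theta_j\,\frac{\mu(A_j)}4\;\ge\;2^{-f(j)-2c-3}\mu(A).
\]
The sets $A_j\setminus A_{j+1}$ are disjoint, $\test$ is integrable, and~$f$ is divergent. Hence some round~$j$ never ends. For this~$j$, the sequences $\alpha\in A_j$ with $\test(\alpha)\le\theta_j$ form a set of measure at least~$\mu(A_j)/4$. Each of them is random and satisfies $\nu_c(\alpha\uh n)=2^j\mu(\alpha\uh n)$ for large~$n$. Thus
\[
\dE(\alpha)\le j-f(j)-2c\qquad\text{and}\qquad\dlow(\alpha)\ge j-c-a .
\]
By~\eqref{eq:gauge} we obtain $\dlow(\alpha)-f(\dlow(\alpha))\ge\dE(\alpha)+c-a-1$, so any $c>C+a+1$ will do.
\end{proof}

\begin{remark}
The theorem remains true if~$\M$ is replaced by the smaller function~$2^{-\mathrm{Km}}$ in the definition of~$\dlow$, where $\mathrm{Km}$ is monotone complexity. Indeed, the semimeasure $\nu=\sum_c2^{-c-1}\nu_c$ is computable. It is bounded by the computable probability measure~$P$ given by $P(x1)=\nu(x1)$ and $P(x0)=P(x)-\nu(x1)$, and $\mathrm{Km}\le^+-\log P$ holds for every computable measure~$P$ by a theorem of Levin~\cite{SUV}.
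\end{remark}

It follows that~$\dlow$ is not within a constant of any lower semicomputable function. In fact, the analogue of the main result of~\cite{AMT} holds. Call a function on sequences \emph{basic} if it has rational values and depends on finitely many bits.

\begin{corollary}
Let $g_0,g_1,\dots$ be a computable sequence of basic functions and let~$b$ be a constant such that almost everywhere $\lim_sg_s$ exists and differs from~$\dlow$ by at most~$b$. Then for every~$k$ there is a set of positive measure on which $s\mapsto g_s(\alpha)$ changes direction at least $k$~times.
\end{corollary}
\begin{proof}
Let~$A$ be clopen of positive measure and let $s_0\in\N$. By Theorem~\ref{thm:first-gap} with $f=0$, the inequality $\dlow\le^+\dE$ does not hold almost everywhere on~$A$.

Suppose that $A\cap\{g_{s+1}<g_s\}$ is null for all $s\ge s_0$. Then the lower semicomputable function $\mathbf 1_A\cdot\sup_{s\ge s_0}2^{g_s}$ agrees almost everywhere on~$A$ with~$2^{\dlow}$ up to a factor of~$2^b$. It is integrable by~\eqref{eq:integrable}, hence bounded by a multiple of~$\test$, which we have just excluded. Suppose instead that $A\cap\{g_{s+1}>g_s\}$ is null for all $s\ge s_0$. Then $\dlow\le b+\max g_{s_0}$ almost everywhere on~$A$, which is excluded because~$\dE$ is bounded from below.

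So~$A$ has a clopen subset of positive measure on which the approximation decreases at some step $s\ge s_0$, and also one on which it increases at such a step. Apply these two facts in alternation.
\end{proof}

\section{Sweeping a cylinder}\label{sec:sweeps}

\subsubsection*{Sweeps}
Throughout this section we assume~\eqref{eq:orientation}. We fix a string~$\tau$ and positive rationals $\eps\le1/4$, $\theta$, and~$T$.

\begin{definition}\label{def:sweep}
The \emph{sweep} of~$\tau$ with parameters $\eps,\theta,T$ proceeds in stages and \emph{discards} at most one extension of~$\tau$ per stage. It \emph{terminates} once the discarded strings cover~$[\tau]$. Until then, the \emph{pointer} is the leftmost sequence in~$[\tau]$ that has no discarded prefix. At stage~$s$, consider the prefixes~$\sigma$ of the pointer that extend~$\tau$ and for which one of the following conditions is verified by the first $s$ steps of fixed enumerations of the relations involved.
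\begin{enumerate}[(a)]
\item $\M(\sigma)>T\mu(\sigma)$.
\item $\M(\sigma)>\theta\mu(\sigma)$, some prefix of the pointer is $\eps$-early in~$\sigma$, and $\sigma=\rho1$ for an extension~$\rho$ of~$\tau$ with $\mu(\rho0)>\mu(\rho)/3$.
\end{enumerate}
If there is such a string, the shortest one is discarded. It is called \emph{heavy} if~(a) has been verified for it, and \emph{skipped} otherwise. A discarded string is \emph{outermost} if none of its proper prefixes is ever discarded.
\end{definition}

The sweep is effective in $\tau$ and the parameters. At every stage, the discarded strings cover exactly the part of~$[\tau]$ to the left of the pointer, and the pointer never moves to the left.

\begin{lemma}\label{lem:nested}
For every string~$x$, the skipped extensions of~$x$ have total measure at most $\mu(x)/(1-\eps)$.
\end{lemma}
\begin{proof}
Let~$\sigma$ be skipped at some stage. Afterwards the pointer avoids~$[\sigma]$, so all discarded proper extensions of~$\sigma$ have been discarded earlier and lie to the left of the pointer of that stage. By~(b), they cover a set of measure less than~$\eps\mu(\sigma)$. Now consider the skipped extensions of~$x$ that have exactly~$i$ skipped proper prefixes extending~$x$. They are pairwise incomparable, and by induction on~$i$ their total measure is at most~$\eps^i\mu(x)$.
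\end{proof}

\subsubsection*{Deposits}
Whenever a string $\sigma=\rho1$ is skipped, we choose a set $D(\sigma)\subseteq[\rho0]$, its \emph{deposit}. It is a clopen initial segment of the part of~$[\rho0]$ that is not covered by earlier deposits, and it satisfies
\begin{equation}\label{eq:deposit}
(1-2\eps)\,\mu(\sigma)<16\,\mu(D(\sigma))<(1-\eps)\,\mu(\sigma).
\end{equation}

\begin{lemma}\label{lem:deposits}
The deposits can be chosen effectively. They are pairwise disjoint, and their union has measure at most~$\mu(\tau)/16$.
\end{lemma}
\begin{proof}
Let $\sigma=\rho1$ be skipped, and let an earlier deposit $D(\rho'1)$ meet~$[\rho0]$. Then $\rho'0$ and~$\rho0$ are comparable and distinct. The string~$\rho'0$ is not a prefix of~$\rho$, since otherwise the pointer would have moved to the left from~$[\rho'1]$ to~$[\sigma]$. So~$\rho'$ extends~$\rho0$. By Lemma~\ref{lem:nested} and~\eqref{eq:deposit}, the earlier deposits therefore cover at most one sixteenth of~$[\rho0]$. Since $\mu(\rho0)>\mu(\sigma)/2>0$, the uncovered part has measure greater than~$\mu(\sigma)/16$, and Lemma~\ref{lem:split} provides~$D(\sigma)$. Disjointness holds by construction, and the bound on the union is Lemma~\ref{lem:nested} for $x=\tau$ combined with~\eqref{eq:deposit}.
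\end{proof}

Call an outermost skipped string \emph{clean} if its cylinder is disjoint from the deposits of all outermost skipped strings.

\begin{lemma}\label{lem:clean}
The outermost skipped strings that are not clean have total measure at most $3\mu(\tau)/16$.
\end{lemma}
\begin{proof}
Let $\rho1$ and~$\rho'1$ be outermost skipped strings such that $[\rho'1]$ meets~$D(\rho1)$. Then $\rho'1$ is comparable with~$\rho0$ and distinct from it. It is not a prefix of~$\rho$, because $\rho1$ is outermost. So~$\rho'$ extends~$\rho0$. Consequently, $[\rho'0]$ is a subset of~$[\rho0]$ that lies to the left of a member of~$D(\rho1)$. As this deposit was chosen as an initial segment, $[\rho'0]$ is contained in the union~$D$ of all deposits. By~(b) it follows that $\mu(\rho')<3\mu(D\cap[\rho'])$.

Summing over the minimal strings with the latter property shows that all such strings cover a set of measure at most~$3\mu(D)$. Outermost strings are pairwise incomparable, so the assertion follows from Lemma~\ref{lem:deposits}.
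\end{proof}

\subsubsection*{Sweeps that do not terminate}
If the sweep runs forever, then its pointers converge by monotonicity.

\begin{lemma}\label{lem:limit}
Suppose that the sweep does not terminate, and let~$\alpha$ be the limit of its pointers. Then~$\alpha$ is random and $\dlow(\alpha)\le\log\theta$. Moreover, infinitely many prefixes~$\rho$ of~$\alpha$ have at least one of the following properties.
\begin{enumerate}[\rm(i)]
\item $\M(\rho)\ge T\mu(\rho)/6$.
\item Finitely many deposits that are contained in~$[\rho]$ cover a set of measure at least~$2^{-8}\mu(\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each prefix of~$\alpha$ is a prefix of the pointer at almost all stages, so it is never discarded. Let~$\sigma$ be a prefix of~$\alpha$ that extends~$\tau$. Then~$\sigma$ satisfies neither~(a) nor the version of~(b) with~$\alpha$ in place of the pointer. For otherwise the condition would be verified at all large stages, and $\sigma$ or one of its prefixes would be discarded.

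The failure of~(a) gives $\dupp(\alpha)\le\log T$, so~$\alpha$ is random. Together with~\eqref{eq:orientation}, it also gives $\mu(\rho0)>\mu(\rho)/3$ for all sufficiently long prefixes~$\rho$ of~$\alpha$. By Lemma~\ref{lem:early}, there are thus infinitely many extensions~$\rho$ of~$\tau$ such that $\mu(\rho0)>\mu(\rho)/3$, the string~$\rho1$ is a prefix of~$\alpha$, and some prefix of~$\alpha$ is $\eps$-early in~$\rho1$. For each of them, the failure of~(b) means that $\M(\rho1)\le\theta\mu(\rho1)$. Hence $\dlow(\alpha)\le\log\theta$.

Fix one of these strings~$\rho$. The cylinder~$[\rho0]$ eventually lies to the left of the pointer, and no prefix of~$\rho$ is discarded. So~$[\rho0]$ is partitioned by outermost discarded extensions of~$\rho0$, which by compactness are finite in number. Either the heavy ones or the skipped ones among them have total measure at least $\mu(\rho0)/2>\mu(\rho)/6$. In the first case~(i) holds. In the second case, the skipped strings end in~$1$ and hence properly extend~$\rho0$, so their deposits lie in~$[\rho0]$. By~\eqref{eq:deposit}, the union of these deposits has measure at least $\frac{1-2\eps}{16}\cdot\frac{\mu(\rho)}6\ge2^{-8}\mu(\rho)$.
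\end{proof}

\section{No two of the deficiencies coincide}\label{sec:main}

It remains to separate $\dlow$ from~$\dupp$. We first describe the argument informally.

The rounds resemble those in the proof of Theorem~\ref{thm:first-gap}. In round~$j$, a unit of mass is assigned to a set of measure about~$16^{-j}$. Merely waiting for~$\M$ to become large on this set would be of no use, since by~\eqref{eq:integrable} the sequences that we are looking for form a null set. Instead, we sweep the set, and we pass a string as soon as the ratio~$r$ exceeds there a threshold somewhat below~$16^j$. The mass that belongs to the string is then moved into its deposit, which lies in its left sibling.

If a sweep does not terminate, the deposits to the left of its limit make~$r$ as large as about~$16^j$ infinitely often, while~$r$ is also infinitely often below the threshold. If all sweeps of the round terminate, then almost all of our mass has reached the deposits, where it starts the next round. The mass of~$\M$ on the clean strings is left behind, and it cannot serve in the later rounds. These losses add up to a divergent series.

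\begin{theorem}\label{thm:second-gap}
Let~$f$ be a divergent gauge and let~$C$ be a real number. Then there is a random sequence~$\alpha$ such that
\[
\dupp(\alpha)-f(\dupp(\alpha))>\dlow(\alpha)+C .
\]
For the uniform measure, $\alpha$ can be chosen as the binary expansion of a left-c.e.\ real.
\end{theorem}
\begin{proof}
By Remark~\ref{rem:orientation} we may assume~\eqref{eq:orientation}. Fix $c\in\N$ and let
\[
\eps_j=2^{-j-5},\qquad\theta_j=2^{4j-f(4j)-2c},\qquad T_j=16^j/\eps_j .
\]
We enumerate strings called \emph{pieces}. The only piece of round~$0$ is the empty string. For each piece~$\tau$ of round~$j$, we run the sweep of~$\tau$ with parameters $\eps_j,\theta_j,T_j$. Each of its deposits is written as a finite disjoint union of cylinders. The corresponding strings are pieces of round~$j+1$ and are called the \emph{successors} of~$\tau$. All sweeps are dovetailed.

The successors of a piece are pairwise incomparable proper extensions of it. By induction, the pieces of any one round are pairwise incomparable. The \emph{weight} of a piece~$\tau$ of round~$j$ is~$16^j\mu(\tau)$. Let $\nu_c(x)$ be the supremum of the total weights of finite prefix-free sets of pieces that extend~$x$.

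\begin{claim}\label{claim:domination}
There is a constant $a\ge0$ such that $\M\ge2^{-c-a}\nu_c$ for all~$c$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:deposits}, the successors of a piece together weigh at most as much as the piece itself. A prefix-free set does not contain a piece along with one of its iterated successors, so $\nu_c$ is bounded by the weight~$1$ of the empty string. The inequality $\nu_c(x)\ge\nu_c(x0)+\nu_c(x1)$ is immediate, and~$\nu_c$ is lower semicomputable uniformly in~$c$. Thus $\sum_c2^{-c-1}\nu_c$ is a lower semicomputable semimeasure, and the claim follows by universality.
\end{proof}

\begin{claim}\label{claim:forever}
For every~$c$, the sweep of some piece does not terminate.
\end{claim}

We postpone the proof of Claim~\ref{claim:forever} and first deduce the theorem. Choose $c>C+a+5$ and a piece whose sweep does not terminate. Let~$j$ be its round and let~$\alpha$ be the limit of its pointers. By Lemma~\ref{lem:limit}, $\alpha$ is random and
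\[
\dlow(\alpha)\le4j-f(4j)-2c .
\]
A prefix~$\rho$ with property~(i) of that lemma satisfies $r(\rho)\ge T_j/6\ge16^j$. A prefix with property~(ii) satisfies $\nu_c(\rho)\ge16^{j+1}2^{-8}\mu(\rho)$, hence $r(\rho)\ge2^{4j-4-c-a}$ by Claim~\ref{claim:domination}. Therefore $\dupp(\alpha)\ge4j-c-a-4$, and~\eqref{eq:gauge} yields
\[
\dupp(\alpha)-f(\dupp(\alpha))\;\ge\;4j-f(4j)-c-a-5\;>\;\dlow(\alpha)+C .
\]
For the uniform measure the tree has not been reoriented, and the pointers form a computable nondecreasing sequence of dyadic rationals with limit~$\alpha$.

\medskip
To prove Claim~\ref{claim:forever}, fix~$c$ and assume that all sweeps terminate. We single out certain pieces as \emph{principal}. The empty string is principal. A successor of a principal piece~$\tau$ is principal if it comes from the deposit of an outermost skipped string in the sweep of~$\tau$. Let~$G_j$ be the union of the cylinders of the principal pieces of round~$j$, and let $u_j=16^j\mu(G_j)$. The sets~$G_j$ decrease, and $u_j\le1$ by Lemma~\ref{lem:deposits}.

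Consider the outermost discarded strings in the sweeps of the principal pieces of round~$j$. Since these sweeps terminate, the cylinders of these strings partition~$G_j$. Let~$S_j$ be the set of the skipped strings among them, and let $W_j\subseteq S_j$ be the set of those that are clean in their sweep.

\begin{claim}\label{claim:survive}
For all~$j$, the total measure of~$S_j$ is at least $(u_j-\eps_j)16^{-j}$, and $u_j\ge13/16$.
\end{claim}
\begin{proof}
The heavy strings in the partition of~$G_j$ form a prefix-free set on which $\M>T_j\mu$. So their total measure is at most $1/T_j=\eps_j16^{-j}$, which is the first assertion. The set~$G_{j+1}$ is the disjoint union of the deposits of the strings in~$S_j$. By~\eqref{eq:deposit},
\[
u_{j+1}\ge(1-2\eps_j)(u_j-\eps_j)\ge u_j-3\eps_j .
\]
The second assertion follows because $u_0=1$ and $\sum_j\eps_j=1/16$.
\end{proof}

\begin{claim}\label{claim:waste}
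For all~$j$, the sum of~$\M$ over~$W_j$ is at least $2^{-f(4j)-2c-1}$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:clean}, the total measure of $S_j\setminus W_j$ is at most $3\mu(G_j)/16$. By Claim~\ref{claim:survive}, the total measure of~$W_j$ is therefore at least
\[
\Bigl(\frac{13}{16}\,u_j-\eps_j\Bigr)16^{-j}\;\ge\;\Bigl(\frac{169}{256}-\frac1{32}\Bigr)16^{-j}\;>\;\frac{16^{-j}}2 .
\]
Each string in~$W_j$ has been skipped and thus satisfies $\M>\theta_j\mu$.
\end{proof}

The cylinder of a string in~$W_j$ lies in $G_j\setminus G_{j+1}$. Indeed, it avoids the principal pieces created by its own sweep because the string is clean, and the other sweeps of round~$j$ take place in disjoint cylinders. So the sets~$W_j$ are pairwise disjoint and their union is prefix-free. With Claim~\ref{claim:waste} we obtain
\[
1\;\ge\;\sum_j\sum_{\sigma\in W_j}\M(\sigma)\;\ge\;2^{-2c-1}\sum_j2^{-f(4j)}\;=\;\infty .
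\]
This contradiction proves Claim~\ref{claim:forever} and the theorem.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let~$\mu$ be a computable non-atomic measure and let~$f$ be a gauge. Let $d'$ and~$d$ be two of the functions $\dE,\dlow,\dupp,\dA,\dP$, where~$d'$ comes strictly before~$d$ in this list. Then $d-f(d)\le^+d'$ holds on the random sequences if and only if $\sum_n2^{-f(n)}$ is finite.
\end{theorem}
\begin{proof}
If~$f$ is convergent, then \eqref{eq:chain}, \eqref{eq:gauge}, and Proposition~\ref{prop:upper} give
\[
d-f(d)\;\le^+\;\dP-f(\dP)\;\le^+\;\dE\;\le^+\;d' .
\]
If~$f$ is divergent, then by~\eqref{eq:chain} it suffices to refute the inequality when~$d'$ immediately precedes~$d$. The four cases are Theorems~\ref{thm:first-gap} and~\ref{thm:second-gap} and Propositions~\ref{prop:third-gap} and~\ref{prop:fourth-gap}.
\end{proof}

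For the uniform measure, the sequences provided by Theorem~\ref{thm:second-gap} are left-c.e.\ and random. They are therefore halting probabilities of universal prefix-free machines and compute the halting problem~\cite[Chapter~9]{DH}. On $2$-random sequences the gap vanishes~\cite{Novikov}. We do not know what happens in between.

\begin{question}
For the uniform measure, is $\dupp-\dlow$ bounded on the random sequences that do not compute the halting problem?
\end{question}

\end{document}
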